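# Sharp Large-Scale Heavy-Traffic Thresholds for Low-Complexity Switch Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an $n\times n$ input-queued switch under uniform Bernoulli traffic, with a load $1-\epsilon$ that may approach capacity as $n$ grows. Jhunjhunwala and Maguluri showed that power-of-$d$ and random $d$-flip scheduling have mean total queue length asymptotic to $n/\epsilon$ when $\epsilon=n^{-\beta}$ and $\beta>6$. We find the exact thresholds: $\beta>3/2$ for power-of-$d$ and $\beta>2$ for random $d$-flip. We then determine the order of the mean queue length for every sequence $\epsilon(n)\le1/2$, and its leading constant outside one crossover window. Finally, we prove that the constant-time algorithm $d$-flip, previously studied by simulation, has the heavy-traffic limit of MaxWeight under uniform traffic.

## I. INTRODUCTION

An input-queued switch serves one matching of inputs to outputs in each time slot. MaxWeight is throughput optimal, but it solves an assignment problem in every slot. This cost has motivated randomized and local-search algorithms [2], [3], and it is natural to ask how much delay they add.

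Let $Q$ be the steady-state mean total queue length. Maguluri and Srikant [4] computed $\lim_{\epsilon\downarrow0}\epsilon Q$ under MaxWeight for fixed $n$. For uniform Bernoulli traffic with $\epsilon=n^{-\beta}$ and $\beta>4$, they also proved

$$\lim_{n\to\infty}\epsilon Q/n=1. \tag{1}$$

Jhunjhunwala and Maguluri [1] extended the fixed-$n$ limit to three classes of cheaper algorithms. They proved (1) for power-of-$d$ and random $d$-flip when $\beta>6$ [1, Theorem 15], and left smaller $\beta$ open.

A related line of work designs policies towards the conjectured order $n/\epsilon$ [5]. Shah, Walton and Zhong [6] attain it for $\epsilon=O(n^{-2})$, under general traffic. Batching policies [7], [8], [9] cover lighter loads with a polynomial loss. The most recent, by Ameen and Wang [9], gives $O(n\epsilon^{-1-\delta}\log(n/\epsilon))$ under uniform traffic for any fixed $\delta>0$.

**TABLE I.** Asymptotic value of $Q$ for $\epsilon=n^{-\beta}$. Here $c_d$ is the expected maximum of $d$ independent standard normal variables.

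| Algorithm | $Q\sim n^2/\epsilon$ | Intermediate phase | $Q\sim n/\epsilon$ | Range in [1] |
|---|---|---|---|---|
| Power-of-$d$ | $0<\beta<\frac12$ | $\frac{\sqrt{2\beta-1}}{c_d}n^{5/2}\sqrt{\log n}$ for $\frac12<\beta\le\frac32$ | $\beta>\frac32$ | $\beta>6$ |
| Random $d$-flip | $0<\beta<1$ | $\frac{\beta-1}{2d}n^3\log n$ for $1<\beta\le2$ | $\beta>2$ | $\beta>6$ |

### A. Main Contributions

In Section III, we estimate how strongly each algorithm favors a long queue. In Section IV, we derive the three phases of Table I and a necessary and sufficient condition for (1). In particular, the better of two random matchings gives $Q=O(n/\epsilon)$, in $O(n)$ time per slot, whenever $\epsilon=O(n^{-3/2}/\sqrt{\log n})$. This goes beyond the range $\epsilon=O(n^{-2})$ in which the works above reach that order.

In Section V, we establish state-space collapse for $d$-flip under uniform traffic, a case left open in [1]. Section VI lists what remains open. Our proofs build on the drift method of [10], [4], and on Bolthausen's normal approximation [11].

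## II. MODEL AND PRELIMINARIES

### A. Arrival and Service Process

The matrix of queue lengths evolves as

$$q(t+1)=q(t)+a(t)-s(t)+u(t),\qquad u(t)=(q(t)+a(t)-s(t))^-,$$

where $r^-=\max(-r,0)$. The schedule $s(t)$ is a permutation matrix, chosen before the arrivals $a(t)$ are seen. Except in Section V, the $a_{ij}(t)$ are independent Bernoulli variables with mean $\lambda=(1-\epsilon)/n$. In steady state, the unused service in each row has mean $\epsilon$.

We write $\operatorname{av}w$ for the average of the $n^2$ entries of $w$, and $\mathbf1$ for the all-ones matrix. Products and functions of matrices are entrywise, and $\|\cdot\|$ is the Frobenius norm. A *line* is a row or a column.

### B. Geometry

Let $\mathcal S$ be the space of matrices of the form $(w_i+\tilde w_j)$, and let $\mathcal K$ be the cone of those with $w_i,\tilde w_j\ge0$. The projection $w_\parallel$ onto $\mathcal S$ is the row average plus the column average minus the overall average. Hence $w_\perp=w-w_\parallel$ satisfies

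$$(w_\perp)_{ij}=n^{-2}\sum_{k,l}R_{ijkl}(w),\qquad R_{ijkl}(w)=w_{ij}+w_{kl}-w_{il}-w_{kj}. \tag{2}$$

This projection has norm at most 4 in every $\ell_p$. Put $\tau(w)=\|w_\perp\|/n$, $x=q_\perp$ and $y=q_\parallel$.

### C. State-space collapse

For fixed $n$, an algorithm achieves *state-space collapse* (SSC) if it is stable and each stationary moment of $\operatorname{dist}(q,\mathcal K)$ is bounded as $\epsilon\downarrow0$. Suppose that the arrivals are independent, identically distributed in time and bounded, with uniform means, convergent variances and $\mathbb P(a=0)>0$. By [4, Theorem 1] and [1, Theorem 2], SSC then implies

$$\lim_{\epsilon\downarrow0}\epsilon Q=\Big(1-\frac1{2n}\Big)\lim_{\epsilon\downarrow0}\sum_{ij}\operatorname{Var}(a_{ij}). \tag{3}$$

### D. Lyapunov Drift

Let $\mathcal LG(q)=\mathbb E[G(q+a-s)\mid q]-G(q)$ be the drift with unused service ignored. If $G$ is $\Gamma$-Lipschitz for the $\ell_1$ norm, stationarity gives

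$$|\mathbb E\mathcal LG|\le\Gamma n\epsilon. \tag{4}$$

We also use the following moment bound [12], [4]. Suppose a nonnegative function of a positive recurrent chain has increments bounded by $D$, and drift at most $-\eta<0$ above a level $\kappa$. Then its $r$th stationary moment is bounded in terms of $D,\eta,\kappa,r$.

## III. MODIFICATIONS OF RANDOM SCHEDULING

### A. Power-of-$d$ scheduling

The algorithm samples $d\ge2$ independent uniform permutation matrices and uses the heaviest, breaking ties uniformly. We set $\sigma=\sqrt n/c_d$.

### B. Random $d$-flip scheduling

A *flip step* picks two rows uniformly and exchanges their matched columns if this strictly increases the weight. The algorithm applies $d\ge1$ flip steps to a uniform permutation matrix. We set $\sigma=n/(2d)$.

### C. The service bias

In both cases $d$ is fixed, and $\sigma$ turns out to be the size of a typical entry of $x$. Put $z=x/\sigma$. When the algorithm is run with real weights $w$, define

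$$B(w)=\sigma(n\mathbb E[s]-\mathbf1)\in\mathcal S^\perp,\qquad \Phi(w)=\operatorname{av}(wB(w)).$$

Note that $B(q)=B(z)$; we call this matrix $B$. Positive constants $c,C$ may depend on $d$ and on a fixed parameter $\delta$. Error terms are uniform over states, and $n$ is large.

**Lemma 1.**

(i) *For both algorithms, $\Phi(w)\ge c\operatorname{av}|w_\perp|$ and $\operatorname{av}B(w)^2\le C$. In particular, $|\operatorname{av}(gB(w))|\le C\tau(g)$ for all $g$.*

(ii) *For random $d$-flip, $B(w)_{ij}=n^{-2}\sum_{k,l}\operatorname{sgn}R_{ijkl}(w)+O(1/n)$.*

(iii) *For power-of-$d$, $\Phi$ is sublinear and $\operatorname{av}(gB(w))\le\Phi(g)$. Consequently,*

$$\operatorname{av}((w'-w)B(w'))\ge\Phi(w')-\Phi(w)\ge\operatorname{av}((w'-w)B(w)). \tag{5}$$

(iv) *For power-of-$d$, suppose that $\|w\|_\infty\le\Lambda$ and $\tau(w)\ge1/\Lambda$, with $2\le\Lambda\le\log n$. Then $B(w)=w_\perp/\tau(w)+e$, where for all $g$,*

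$$\|e\|_\infty\le C\frac{\operatorname{av}|w|^3}{\tau(w)^3},\qquad |\operatorname{av}(ge)|\le\frac{\Lambda^C}{\sqrt n}\Phi(g).$$

**Lemma 2.** *Both algorithms have a unique stationary law, with finite moments, and*

$$\epsilon Q/n+n\mathbb E\Phi(z)=(n-1)(1-\epsilon). \tag{6}$$

*Hence $Q\le n^2(1-\epsilon)/\epsilon$ and $\mathbb E|z_{11}|\le C$. Moreover, if $h(q)$ is $\Gamma$-Lipschitz for the $\ell_1$ norm and $f=\frac12\|x\|^2-h$, then*

$$\epsilon Q/n\le1+\mathbb E\mathcal Lf+\Gamma n\epsilon. \tag{7}$$

Both lemmas are proved in Appendix A.

## IV. LARGE SCALE HEAVY TRAFFIC REGIME

Put $L=1/(\epsilon\sigma)$. For $L>1$, let $\ell=\sqrt{2\log L}$ for power-of-$d$, and $\ell=\log L$ for random $d$-flip.

**Theorem 3.** *Consider either algorithm, and let $n\to\infty$ with $\epsilon=\epsilon(n)\in(0,1/2]$.*

(i) *If $\epsilon\sigma\to\infty$, then $Q\sim n^2(1-\epsilon)/\epsilon$.*

(ii) *If $\epsilon\sigma=\Theta(1)$, then $Q=\Theta(n^2\sigma)$.*

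(iii) *If $\epsilon\sigma\to0$, then $Q\sim n/\epsilon+n^2\sigma\ell$.*

Comparing the two terms in (iii), and noting that (1) fails in (i) and (ii), gives the thresholds.

**Corollary 4.** *Equation (1) holds for power-of-$d$ if and only if $\epsilon n^{3/2}\sqrt{\log n}\to0$. It holds for random $d$-flip if and only if $\epsilon n^2\log n\to0$.*

The idea behind (iii) is as follows. An entry of $z$ has a Gaussian tail under power-of-$d$ and an exponential tail under random $d$-flip. Each queue can be empty only about an $\epsilon$ fraction of the time, so the queues must sit at least $\sigma\ell$ above zero. Fluctuations of the port totals add $n/\epsilon$. The next three statements make this precise.

**Proposition 5.** *If $\epsilon\sigma\to0$, then $Q\le(1+o(1))(n/\epsilon+n^2\sigma\ell)$.*

The proof, in Appendix C, does not bound the moments of $\operatorname{dist}(q,\mathcal K)$. It instead constructs an $h$ in (7) whose gradient is essentially $x$ clipped at $\sigma\ell$.

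**Proposition 6.** *If $\epsilon\sigma\to0$ and $n\epsilon\sigma\ell$ is bounded away from zero, then $\mathbb P(q_{11}\le(1-\delta)\sigma\ell)\to0$ for every $\delta>0$.*

This is proved in Appendix B for random $d$-flip, and in Appendix D for power-of-$d$. The next lemma is proved in Appendix E.

**Lemma 7.** *Suppose $D_0=1/(n\epsilon)\to\infty$. If $0\le m=O(D_0)$, $\mathbb Eq_{11}=O(D_0)$ and $\mathbb E(m-y_{11})^+=o(D_0)$, then $\mathbb Eq_{11}\ge m+(1-o(1))D_0$.*

*Proof of Theorem 3.* Parts (i) and (ii) are proved in Appendix B. For (iii), Proposition 5 gives the upper bound. By symmetry $Q=n^2\mathbb Eq_{11}$. Pass to a subsequence on which $\sigma\ell/D_0$ has a limit in $[0,\infty]$.

If the limit is infinite, Proposition 6 suffices. Otherwise apply Lemma 7, with $m=0$ if the limit is zero and $m=(1-\delta)\sigma\ell$ if not. Its hypotheses follow from Propositions 5 and 6, Lemma 2, and the bound $(m-y_{11})^+\le(m-q_{11})^++|x_{11}|$. Finally let $\delta\downarrow0$. ∎

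## V. $d$-FLIP

The $d$-flip algorithm of [1] obtains $s(t)$ from $s(t-1)$ by $d$ flip steps with weights $q(t)$. It takes $O(d)$ time per slot.

**Theorem 8.** *Fix $n\ge2$ and $d\ge1$, and let the arrivals be as in Section II-C. On each closed class of the chain $(q(t),s(t))$, $d$-flip is stable, achieves SSC, and satisfies (3).*

The difficulty is that a locally optimal schedule may have only average weight even when $x$ is large. Such a schedule, however, does not serve the negative entries of $x$. Adding $\|x^-\|^2$ to the Lyapunov function exploits this. The proof is in Appendix F.

## VI. FUTURE WORK

We have not determined the leading constant in the window $\epsilon\sigma=\Theta(1)$. Theorem 3 also keeps $d$ fixed and the traffic uniform. For $d$-flip, stability under non-uniform traffic and the large-scale threshold are not settled here.

## APPENDIX

### Appendix A

*Proof of Lemma 1.* Let $\pi,\pi_1,\dots,\pi_d$ be independent uniform permutation matrices. We use Hoeffding's identity $\mathbb E\langle w_\perp,\pi\rangle^2=\|w_\perp\|^2/(n-1)$. Let $R=R_{ijkl}(w)$ with $i\ne k$ and $j\ne l$ uniform. By (2), $\mathbb E|R|\ge\operatorname{av}|w_\perp|$.

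(iii) We have $\operatorname{av}(gB(w))=(\sigma/n)\mathbb E\langle g_\perp,s\rangle$ and $\Phi(g)=(\sigma/n)\mathbb E\max_k\langle g_\perp,\pi_k\rangle$. The claims follow.

(ii) One flip step applied to $\pi$ changes $\mathbb Es_{ij}$ by $2n^{-2}(n-1)^{-2}\sum_{k,l}\operatorname{sgn}R_{ijkl}(w)$. Compare step $t$ with the same step applied directly to $\pi$. Their effects on $(i,j)$ can differ only if three events occur:

- row $i$ is in pair $t$;
- pair $t$ meets an earlier pair;
- $\pi$ matches column $j$ to a chosen row.

Together these have probability $O(n^{-3})$. Sum over $t$ and multiply by $n\sigma$.

(i) For random $d$-flip, the first step gains $\mathbb E|R|/2$ and later steps lose nothing. The bound on $B$ follows from (ii).

For power-of-$d$, comparison with the first two samples gives

$$\Phi(w)\ge(\sigma/2n)\mathbb E|\langle w_\perp,\pi\rangle|. \tag{8}$$

Pair the rows at random, and condition on the unordered pair of columns matched to each pair of rows. Then $\langle w_\perp,\pi\rangle$ is a constant plus $\frac12\sum_t\pm R_t$, with $\lfloor n/2\rfloor$ independent signs. The Khintchine and Cauchy–Schwarz inequalities give $\mathbb E|\langle w_\perp,\pi\rangle|\ge c\sqrt n\,\mathbb E|R|$. Also $\Phi(g)\le C\tau(g)$ by Hoeffding's identity. Thus $\operatorname{av}B(w)^2\le\Phi(B(w))\le C\tau(B(w))$, which bounds $\operatorname{av}B(w)^2$.

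(iv) We may assume $w=w_\perp$. Put $\varsigma^2=\|w\|^2/(n-1)$ and $W=\langle w,\pi\rangle/\varsigma$, and let $N$ be the standard normal distribution function. Bolthausen's theorem [11] states that

$$\sup_t|\mathbb P(W\le t)-N(t)|\le C\frac{\sum|w_{ij}|^3}{n\varsigma^3}\le C\Delta,\qquad\Delta=\frac{\operatorname{av}|w|^3}{\tau(w)^3\sqrt n}.$$

A sample with score $t$ is therefore selected with probability $\psi(t)=N(t)^{d-1}+r(t)$, where $|r|\le C\Delta$. Furthermore,

$$B(w)_{ij}=\sigma d\big(\mathbb E[\psi(W)\mid\pi_{ij}=1]-\mathbb E\psi(W)\big).$$

The contribution $e''$ of $r$ has entries at most $C\sigma\Delta$. By (8),

$$|\operatorname{av}(ge'')|=(\sigma d/n)\,|\mathbb E[r(W)\langle g_\perp,\pi\rangle]|\le C\Delta\Phi(g).$$

For $\psi_0=N^{d-1}$ we use a swap coupling, as in [11]. Force $\pi_{ij}=1$ by at most one swap, and call the new score $W'$. The difference $W'-W$ is $O(\Lambda/\varsigma)$ and has mean $nw_{ij}/((n-1)\varsigma)$. It is determined by the partners of row $i$ and column $j$. Given these partners, two swaps couple $W$ to its unconditional law within $O(\Lambda/\varsigma)$. Hence

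$$\mathbb E[\psi_0(W')-\psi_0(W)]=\mathbb E[W'-W]\,\mathbb E\psi_0'(W)+O(\Lambda^2/\varsigma^2).$$

Since $\psi_0'$ has bounded variation, Gaussian integration by parts gives $d\,\mathbb E\psi_0'(W)=c_d+O(\Delta)$. So $\psi_0$ contributes $w/\tau(w)+e'$, where $e'\in\mathcal S^\perp$ and $\|e'\|_\infty\le\Lambda^C/\sqrt n$. By (i), $|\operatorname{av}(ge')|\le C\|e'\|_\infty\Phi(g)$. As $1\le\sqrt n\Delta\le\Lambda^C$, both bounds follow. ∎

*Proof of Lemma 2.* Since $\Phi\ge0$, the drift of $\|q\|^2$ is at most $2n-2\epsilon\|q\|_1/n$. The empty state is reachable from every state. This gives the stationary law, which is invariant under row and column permutations and transposition, and its moments are finite by Section II-D.

Equation (6) follows from $\|q(t+1)\|^2=\|q+a-s\|^2-\|u\|^2$, together with $\mathbb E\|u\|^2=n\epsilon$ and $\mathbb E\|a-s\|^2=2n-n\epsilon-2(1-\epsilon)$. Next, $\mathbb E\|(a-s)_\parallel\|^2=(2n-1)\lambda(1-\lambda)+\epsilon^2\le2$. With (6), this gives $\mathbb E\mathcal L(\frac12\|x\|^2)\ge\epsilon Q/n-1$. Apply (4) to $h$ to get (7). ∎

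*One-step estimates.* Put $\xi=(a-s)_\perp$ and $\xi'=(a-s)_\parallel$, whose entries are at most 4 in absolute value. The matrix $\xi'$ depends only on the arrivals. Its entries have second moment $O(n^{-2})$, even after conditioning on one arrival. Since $\mathbb Es_{ij}\le C/n$, we get, conditionally on $q$,

$$\begin{gathered}\mathbb E\xi_{ij}=-\frac{B_{ij}}{n\sigma},\qquad \mathbb E\xi_{ij}^2=\frac{2-\epsilon+B_{ij}/\sigma+O(1/n)}n,\\ \mathbb E\xi'_{ij}=-\frac\epsilon n,\qquad\mathbb E\big[\xi_{ij}'^2+|\xi_{ij}\xi'_{ij}|\big]\le\frac C{n^2}.\end{gathered}\tag{9}$$

Similarly, the sum of $|\xi_{ij}|$ over a line has bounded second moment, and $\mathbb E\|\xi\|^4\le Cn^2$.

The schedule is either one of $d$ uniform permutations or within $d$ swaps of one. Hence $\mathbb E\langle k,\xi\rangle^2\le Cn\|k\|_\infty^2$ for every $k$. Suppose $T(z)$ satisfies $\|\nabla T\|_\infty\le\Lambda/n^2$, and $\nabla T$ is $(\Lambda/n^2)$-Lipschitz. Taylor's theorem then gives, for $\Delta T=T(z+\xi/\sigma)-T(z)$,

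$$n^2\sigma^2\,\mathbb E(\Delta T)^2\le C\Lambda^2/n. \tag{10}$$

### Appendix B

*Proof of Theorem 3(i) and (ii).* Put $p_k=\mathbb P(q_{11}=k)$, $b_k=\mathbb E[B_{11}/\sigma;\,q_{11}=k]$ and $r=1-\epsilon/(1-\lambda)$. The identity $\mathbb Eu_{11}=\epsilon/n$ and the balance of crossings between $k$ and $k+1$ give

$$p_0=1-r-b_0,\qquad p_{k+1}=rp_k-b_{k+1}-\frac\lambda{1-\lambda}b_k. \tag{11}$$

By Lemma 1(i), $\sum|b_k|\le C/\sigma$. Therefore $\sum_k|p_k-(1-r)r^k|\le C/(\epsilon\sigma)$ and $\sup_kp_k\le C(\epsilon+1/\sigma)$.

In case (i), the law of $q_{11}$ is within $o(1)$ in total variation of a geometric law with mean $(1-\epsilon-\lambda)/\epsilon$. Truncating at $A/\epsilon$ and letting $A\to\infty$ gives the lower bound. In case (ii), the bound $\sup p_k\le C/\sigma$ gives $\mathbb Eq_{11}\ge c\sigma$. Lemma 2 supplies both upper bounds. ∎

*Proof of Proposition 6 for random $d$-flip.* By Lemma 1(ii), $|b_k|\le(1+o(1))p_k/\sigma$. So (11) gives $p_0\le2\epsilon$ and $p_{k+1}\le(1+(1+o(1))/\sigma)p_k$. Summing,

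$$\mathbb P(q_{11}\le(1-\delta)\sigma\ell)\le C\epsilon\sigma e^{(1-\delta/2)\ell}=CL^{-\delta/2}\to0.\qquad∎$$

### Appendix C

*Proof of Proposition 5.* Fix $\delta\in(0,1/10]$. In this appendix, replace $L$ by $\min(L,n^2)$ and define $\ell$ accordingly. This can only lower $\ell$. We now have $\ell\to\infty$, $\ell^C=o(\sqrt n)$ and $1/L\le\epsilon\sigma+n^{-2}$.

**Step 1: a smooth clipping function.** Let $P(t)=t^2/2$ for power-of-$d$ and $P(t)=t$ for random $d$-flip, so that $P(\ell)=\log L$. Put $\ell_1=(1+4\delta)\ell$. Define an odd function $\gamma$, and then $v$ and $H$, by

$$\gamma'(t)=\exp\big(-(1-\delta)(P(\ell_1)-P(|t|))^+\big),\qquad v(t)=t-\gamma(t),\qquad H(t)=\int_0^tv.$$

Then $\gamma(\ell_1)\le C$, the function $v$ is concave on $[0,\infty)$, and $\log\gamma'$ is $O(\ell)$-Lipschitz. It follows that

$$|v|=(1-O(1/\ell))\min(|t|,\ell_1),\qquad v^2\le tv\le2H\le2tv,\qquad |t|\le C(\sqrt H+H/\ell).$$

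Integrating the formula for $\gamma''$ gives the first bound below. The second holds because $(1-\delta)(1+3\delta)\ge1+\delta$.

$$\gamma'\le(1-\delta)P'(\min(|t|,\ell_1))|\gamma|+1/L,\qquad \gamma'+|\gamma|\le L^{-1-\delta/2}\ \text{ if }|t|\le\delta\ell. \tag{12}$$

From now on, these functions are applied entrywise to $z$.

**Step 2: the function $h$.** Put $\mu=\ell^{2/3}$, $\rho=\ell^{8/9}$ and $\eta=\delta/100$. Let $\kappa=\ell^{-9/4}$ for power-of-$d$, and $\kappa=0$ for random $d$-flip. Define $\tilde H(t)=\int_0^t(v+\eta v|v|)$ and $S=\operatorname{av}\tilde H$.

Let $\omega,\Omega,\Xi$ vanish at zero and have continuous derivatives. Each derivative is linear on the interval below and constant on either side of it:

- $\omega'$ falls from $1$ to $\delta$ on $[\rho^2,2\rho^2]$;
- $\Omega'$ falls from $1$ to $0$ on $[\mu^2,2\mu^2]$;
- $\Xi'$ rises from $0$ to $1$ on $[\frac12(1+\delta/2),\frac12(1+\delta)]$.

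With $H_\nu$ the average of $H$ on line $\nu$, set

$$T=\frac1{2n}\sum_\nu\omega(H_\nu)-\kappa\,\Xi(S),\qquad h=n^2\sigma^2\,\Omega(T).$$

Write $\alpha_\nu=(1-\omega'(H_\nu))/2$ and $\chi=\Xi'(S)$. For the cell in row $i$ and column $j$, let $\theta_{ij}=1-\alpha_i-\alpha_j\in[\delta,1]$. Then

$$n^2\nabla T=w:=\theta v-\kappa\chi\tilde H',\qquad \kappa|\tilde H'|=o(\min(1,|v|)).$$

Call a line *active* if $H_\nu>\rho^2$, and *heavy* if $H_\nu>2\rho^2$.

Since $S\le C\ell\operatorname{av}H$, we have $\frac\delta2\operatorname{av}H\le T\le\operatorname{av}H$. So whenever $\Omega'(T)>0$,

$$\operatorname{av}H\le C\mu^2,\qquad\operatorname{av}|z|\le C\mu,\qquad\#\{\nu:H_\nu\ge\rho^2/2\}\le Cn\mu^2/\rho^2. \tag{13}$$

The average of $|\theta v|$ is at most $2\rho$ on a non-heavy line, and at most $(1+\delta)\ell_1/2$ on a heavy line. In either case, this average plus $\omega'(H_\nu)\ell_1/2$ is at most $(\frac12+\delta)\ell_1+2\rho$. Under (13), it follows that $\|w_\perp\|_\infty\le(1+2\delta)\ell_1+o(\ell)$. Thus (7) applies with $\Gamma=(1+7\delta)\sigma\ell$.

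**Step 3: reduction to a pointwise inequality.** Expand $\Omega$, $\omega$ and $\Xi$ to first order. By (10), the remainders from $\Omega$ and $\Xi$ contribute $o(1)$ to $\mathcal Lh$.

For $\omega$, we have $|\Delta H_\nu|=o(1)$ and $\mathbb E(\Delta H_\nu)^2\le C\ell^2/(n\sigma)^2$. Only the lines counted in (13) have a remainder, and it is multiplied by $\Omega'(T)$. These remainders contribute at most $C\mu^2\ell^2/\rho^4=C\ell^{-2/9}$.

Now expand in each entry, using (9). With $f=\frac12\|x\|^2-h$, we obtain

$$\mathcal Lf\le n(1-\Omega'(T))(1-\Phi(z))+n\Omega'(T)\,\mathcal E+o(1), \tag{14}$$

where $g=z-w$ and

$$\mathcal E=\operatorname{av}\Big[\Big(1+\frac B{2\sigma}+O(1/n)\Big)D-gB\Big],\qquad D=(1+o(1))\big[\theta\gamma'+1-\theta+\kappa\chi(1+2\eta|v|)\big].$$

If $\Omega'(T)<1$, then $\operatorname{av}|z|\ge\mu^2/\ell_1\to\infty$. Lemma 1(i) then gives $1-\Phi(z)\le-c\operatorname{av}|\gamma|$. It remains to bound $\mathcal E$ under (13).

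**Step 4: for random $d$-flip, $\mathcal E\le C/L$.** The summand of $\mathcal E$ in cell $(i,j)$ is

$$\theta\big[(1+o(1))\gamma'-B\gamma\big]+(\alpha_i+\alpha_j)\big[1+o(1)-Bz\big].$$

Let $r_\nu$ be the average of $|z|$ on line $\nu$. Non-heavy lines have $r_\nu\le C\rho=o(\ell)$. Active lines have $r_\nu\ge\rho^2/\ell_1\gg\mu$.

Suppose neither line through the cell is heavy. If $|z_{ij}|\ge\delta\ell$, Markov's inequality and Lemma 1(ii) give $B_{ij}\operatorname{sgn}z_{ij}=1-o(1)$. So by (12), the first bracket is at most $C/L$, whatever the value of $z_{ij}$.

We charge all remaining terms to lines. Each line takes its own $\alpha$-term. The first term of a cell goes to its heavy line, and is split equally if both lines are heavy. We show that every row has nonpositive total charge; columns are symmetric.

Let $p$ be nondecreasing and 1-Lipschitz, with $p(0)=0$. Write $p_j=p(z_{ij})$ and $\mathcal G(p)=\frac1{2n^2}\sum_{j,l}|p_j-p_l|$. Observe that

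$$(p_j-p_l)\operatorname{sgn}R_{ijkl}(z)\ge|p_j-p_l|-2|z_{kl}-z_{kj}|.$$

Symmetrizing Lemma 1(ii) in $j$ and $l$ therefore gives

$$\frac1n\sum_jp_jB_{ij}\ge\mathcal G(p)-C\mu-O(r_i/n). \tag{15}$$

The row sums to zero, so $\mathcal G(\mathrm{id})\ge r_i/2\gg\mu$ for an active row. This settles active rows that are not heavy.

A heavy row has $\alpha_i=\alpha:=(1-\delta)/2$. Take $p=z-(1-\alpha)v=\alpha z+(1-\alpha)\gamma$, whose slope lies in $[\alpha,1]$. Let $J$ be the set of active columns, and put $r_J=\frac1n\sum_{j\in J}|z_{ij}|$. Outside $J$, the charged coefficient of $-B$ is exactly $p$. Inside $J$, it differs from $p$ by at most $0.6|z_{ij}|$. So the average charge is at most

$$C\mu+O(r_i/n)+0.6\,r_J-\mathcal G(p).$$

We have $\mathcal G(p)\ge r_i/5$. Keeping only pairs with $j\in J$ and $l\notin J$, and using the zero row sum, we also have

$$\mathcal G(p)\ge(1-2|J|/n)r_J-2\ell_1|J|/n\ge(1-o(1))r_J-C\mu.$$

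Combining these two bounds with weights $1/4$ and $3/4$ shows that the charge is negative.

**Step 5: for power-of-$d$, small spread is rare.** Let $H_A$ be the even function with $H_A(0)=0$ whose derivative $k$ is the identity clipped to $[-A,A]$. Put $S_A=\operatorname{av}H_A(z)$. We claim that, for a large constant $A=A(\delta)$,

$$\mathbb P(2S_A\le1-\delta)\le C/L. \tag{16}$$

Let $\Psi'$ fall linearly from 1 to 0 as $2S_A$ goes from $1-\delta$ to $1-\delta/2$. Where $\Psi'>0$, we have $\operatorname{av}k^2\le1-\delta/2$, and at most a fraction $(A-1)^{-2}$ of the entries satisfy $|z|>A-1$.

There, $\operatorname{av}(kB)\le\Phi(k)\le\sqrt{1-\delta/2}+o(1)$. This follows from Lemma 1(iv), or from Lemma 1(i) if $\tau(k)$ is small. Also $\operatorname{av}|B|/\sigma=o(1)$. By (9) and (10),

$$\mathcal L\big(n^2\sigma^2\Psi(S_A)\big)\ge cn\Psi'(S_A)-C/n.$$

This function is $C\sigma$-Lipschitz, so (4) gives (16).

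**Step 6: for power-of-$d$, under (13),**

$$\mathcal E\le-c\operatorname{av}|\gamma|+C/L+C\,\mathbb I\{\operatorname{av}|z|\le C\ell^{-1/4}\}. \tag{17}$$

Put $\tilde w=w+D/(2\sigma)$ and $\tau=\tau(\tilde w)$. Then

$$\mathcal E=(1+O(1/n))\operatorname{av}D-\operatorname{av}((z-\tilde w)B(z)).$$

We first note that $\operatorname{av}D\le o(\operatorname{av}|z|)+C/L$. Indeed, (12) handles $\gamma'$, and

$$\operatorname{av}(1-\theta)\le\rho^{-2}\operatorname{av}((1-\theta)H)\le\ell_1\rho^{-2}\operatorname{av}|z|. \tag{18}$$

For the remaining term, $\chi>0$ forces $\frac12\le S\le C\ell^2\operatorname{av}|z|$, so $\kappa=o(\operatorname{av}|z|)$.

If $\Phi(z)\ge2\Phi(\tilde w)$, then (5) and Lemma 1(i) give (17). Otherwise $c\operatorname{av}|z|\le\Phi(z)\le C\tau$. If in addition $\tau<\ell^{-1/4}$, the indicator term gives (17). We may thus assume that

$$\Phi(z)\le C\tau,\qquad \ell^{-1/4}\le\tau\le(1+o(1))\sqrt{m_2}\le C\mu,\qquad\text{where }m_k=\operatorname{av}|v|^k.$$

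Use (5) to replace $B(z)$ by $B(\tilde w)$, and apply Lemma 1(iv) at $\tilde w$. Absorb $D_\perp/(2\sigma\tau)$ into $e$, so that $B(\tilde w)=w_\perp/\tau+e$. Since $\|B(\tilde w)\|_\infty\le\ell^C$,

$$\mathcal E\le(1+o(1))\operatorname{av}D-\operatorname{av}(gw_\perp)/\tau-\operatorname{av}(ge).$$

As $g_\parallel=-w_\parallel$, we have $\operatorname{av}(gw_\perp)\ge\operatorname{av}(gw)$. Write $g=g_0+\kappa\chi\tilde H'$, where

$$g_0=\gamma+(1-\theta)v=\theta\gamma+(1-\theta)z.$$

Put $Y=\operatorname{av}(\theta vg_0)$ and $N_0=\operatorname{av}(\theta\gamma'+1-\theta)$. The matrices $g_0,v,\tilde H'$ all have the signs of $z$, and $w=(1-o(1))\theta v$. Hence $\mathcal E\le\mathcal E_0+\kappa\chi\mathcal E_1$, where

$$\begin{aligned}\mathcal E_0&=(1+o(1))N_0-(1-o(1))Y/\tau+|\operatorname{av}(g_0e)|,\\ \mathcal E_1&=(1+o(1))(1+2\eta m_1)-(1-o(1))\operatorname{av}(\theta v\tilde H')/\tau.\end{aligned}$$

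By (12), (18) and Cauchy–Schwarz,

$$\begin{gathered}\operatorname{av}((1-\theta)v^2)\le CY,\qquad\operatorname{av}(1-\theta)\le CY/\rho^2,\\ \operatorname{av}|\gamma|\le CY/\ell+L^{-1-\delta/2},\qquad\operatorname{av}|g_0|\le CY/\rho+L^{-1-\delta/2}.\end{gathered}\tag{19}$$

*The term $\mathcal E_1$.* Put $X=m_2+\eta m_3+C_1\ell Y$, with $C_1$ a large constant. Pointwise,

$$v^2/2+\eta|v|^3/3\le\tilde H\le(1+o(1))(v^2/2+\eta|v|^3/3)+C\ell^2|\gamma|.$$

So $\chi>0$ implies $X\ge1+\delta/3$, and then $1+2\eta m_1\le(1-\delta/10)\sqrt X$. Also $\tau\le(1+o(1))\sqrt X$, and (19) gives $\operatorname{av}(\theta v\tilde H')\ge X-C\ell Y$. As $\kappa\ell\to0$,

$$\kappa\chi\mathcal E_1\le-c\kappa\chi X/\tau+o(Y/\tau).$$

*The term $\mathcal E_0$ when $\chi<1$.* Here $m_2\le1+\delta$ and $m_3\le C$. So $\tau\le1+\delta/2+o(1)$ and $\|e\|_\infty\le C\ell^{1/2}/\tau$. By (19), $|\operatorname{av}(g_0e)|\le o(Y/\tau)+1/L$. By (12) and (19), $N_0\le(1-\delta+o(1))Y+1/L$. Thus $\mathcal E_0\le-cY/\tau+C/L$.

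*The term $\mathcal E_0$ when $\chi=1$.* Sublinearity gives $\Phi(g_0)\le C\ell$. Hence $|\operatorname{av}(g_0e)|\le\ell^C/\sqrt n=o(\kappa X/\tau)$. Moreover, since $\ell^{-3}=o(\kappa/\mu)$ and $\mu=o(\rho^2)$,

$$N_0\le Cm_3/\ell^3+CY/\rho^2+1/L\le o(\kappa X/\tau)+o(Y/\tau)+1/L.$$

In both cases $\mathcal E\le-cY/\tau+C/L$. With (19) and $\tau\le C\mu$, this proves (17).

**Step 7: conclusion.** Since $S_A\le A\operatorname{av}|z|$, the event in (17) has probability at most $C/L$ by (16). For both algorithms, (7) and (14) now give

$$\epsilon Q/n\le1+o(1)+Cn/L+(1+7\delta)n\epsilon\sigma\ell. \tag{20}$$

For power-of-$d$, the term $cn\mathbb E\operatorname{av}|\gamma|$ may be added on the left. Finally, $n/L\le n\epsilon\sigma+1/n$, $\ell\to\infty$, and $\delta$ is arbitrary. ∎

### Appendix D

*Proof of Proposition 6 for power-of-$d$.* We keep the notation of Appendix C. The hypothesis says that $L\le Cn\ell$. So the cap on $L$ is inactive, and $1/n\le C\ell/L$.

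**Step 1: an upper bound on the bias.** By (20) and (12), both $\mathbb E\operatorname{av}|\gamma|$ and $\mathbb E\operatorname{av}\gamma'$ are at most $\ell^C/L$. Apply (7) with $h=\sigma^2\sum H(z_{ij})$. For this choice, $\mathcal Lf\le n\operatorname{av}(C\gamma'-\gamma B)$. Hence $\mathbb E\operatorname{av}(\gamma B)\le\ell^C/L$.

Let $\mathcal T=\{2S_A>1-\delta,\ \operatorname{av}|\gamma|\le\ell^{-2}\}$. By (16) and Markov's inequality, $\mathbb P(\mathcal T^c)\le\ell^C/L$. On $\mathcal T$ we have $\tau(v)\ge1-\delta$, because

$$2S_A\le m_2+2A\operatorname{av}|\gamma|,\qquad \operatorname{av}v_\parallel^2=-\operatorname{av}(v_\parallel\gamma)=o(1).$$

Put $F=\Phi(v)-\operatorname{av}(vB)$. On $\mathcal T$, (5) and Lemma 1(iv) give

$$F\le\operatorname{av}(\gamma B)-\operatorname{av}(\gamma B(v))\le\operatorname{av}(\gamma B)+\ell^C\operatorname{av}|\gamma|.$$

In every state, $\operatorname{av}(\gamma B)=\Phi(z)-\operatorname{av}(vB)\ge-C\ell$. Therefore $\mathbb E[F;\mathcal T]\le\ell^C/L$.

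Let $k$ be any state-dependent matrix with $\|k\|_\infty\le\delta$. By Lemma 1(iii),

$$\operatorname{av}(kB)\le\Phi(v+k)-\Phi(v)+F\le\operatorname{av}(kB(v+k))+F.$$

On $\mathcal T$, apply Lemma 1(iv) at $v+k$. We have $\tau(v+k)\ge1-2\delta$ and $v_\perp=z-\gamma_\perp$, and the error satisfies $|\operatorname{av}(ke)|\le\operatorname{av}k^2+\ell^C/n$. Off $\mathcal T$, use $\operatorname{av}(kB)\le C$. Altogether,

$$\mathbb E\operatorname{av}(kB)\le\frac{\mathbb E\operatorname{av}(kz)^+}{1-2\delta}+\mathbb E\operatorname{av}|k|+\frac{\ell^C}L. \tag{21}$$

**Step 2: a test function.** Put $\ell_0=(1-4\delta)\ell$. Let $\zeta$ be a translate of a fixed smooth cutoff, equal to 1 below $\ell_0-1$ and to 0 above $\ell_0$. Define

$$J(t)=L^{\delta-1}e^{(1+3\delta)(t^+)^2/2+2t},\qquad\psi(t)=\int_{-\infty}^{-t}J,\qquad G=\sigma^2\sum_{ij}\psi(z_{ij})\zeta(y_{ij}/\sigma).$$

During one step, the entries of $q$ stay at least $-1$. So $J$ matters only at arguments at most $\ell_0+2$. Since $(1+3\delta)(1-4\delta)^2\le1-5\delta$, the functions $J$, $J'$ and $\int J$ are at most $L^{-\delta}$ there. Also, $\log J'$ is $O(\ell)$-Lipschitz there.

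Thus $G$ is $C\sigma$-Lipschitz on the relevant region, and (4) gives $\mathbb E\mathcal LG/n\le C/L$. By (9), the change in $\zeta$ contributes $O(\epsilon\sigma+1/n)$ to $\mathcal LG/n$. Expanding $\psi$ gives

$$\mathcal LG/n\ge\operatorname{av}\big[(1-o(1))\zeta J'(-z)-kB\big]-C\ell/L,\qquad k=-(1+o(1))\zeta J(-z).$$

Here $k$ includes the term $B/\sigma$ from the second moment in (9).

We have $J'(t)=((1+3\delta)t^++2)J(t)$ and $(1+3\delta)(1-2\delta)>1$. Therefore (21) yields $\mathbb E\operatorname{av}(\zeta J(-z))\le\ell^C/L$. It follows that

$$\mathbb E\big[\zeta(y_{11}/\sigma)e^{-2z_{11}}\big]\le\ell^CL^{-\delta}\to0.$$

Since $\mathbb E|z_{11}|\le C$, we conclude that $\mathbb P(y_{11}\le\sigma(\ell_0-1))\to0$. Hence $\mathbb P(q_{11}\le(1-5\delta)\sigma\ell)\to0$, and $\delta$ is arbitrary. ∎

### Appendix E

*Proof of Lemma 7.* Let $R_i$, $C_j$ and $G$ be the row, column and overall averages of $q-m\mathbf1$. The function

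$$V(q)=\max_{k\in\mathcal K}\big\{\langle q-m\mathbf1,k\rangle-\tfrac12\|k\|^2\big\}$$

is nondecreasing in $q$. Write the maximizer as $k_{ij}=w_i+\tilde w_j$ with $w,\tilde w\ge0$. Let $t$ and $t'$ be the averages of $\tilde w$ and $w$, respectively. Optimality gives $w_i=(R_i-t)^+$ and $\tilde w_j=(C_j-t')^+$. Consequently,

$$D:=t+t'-G=\frac1n\sum_i(t-R_i)^+=\frac1n\sum_j(t'-C_j)^+.$$

We first show that $\mathbb ED=o(D_0)$. Let $\iota$ and $\iota'$ be the fractions of rows with $R_i<t$ and of columns with $C_j<t'$. On the block they form, sum the identity $m-y_{ij}=(t-R_i)+(t'-C_j)-D$. This gives

$$Z:=\operatorname{av}(m-y)^+\ge D(\iota+\iota'-\iota\iota')\ge D\iota.$$

Also $D\le\iota(t+m)\le\iota(D+\operatorname{av}q)$. Hence $D\le Z+\sqrt{Z\operatorname{av}q}$, and Cauchy–Schwarz gives $\mathbb ED=o(D_0)$.

Next, let $I=\{i:w_i\ge1\}$ and $J=\{j:\tilde w_j\ge1\}$. We show that $\mathbb E|I|/n\to1$; the same holds for $J$. Fix $\zeta>0$. The fraction of rows with $R_i<t-\zeta D_0$ is at most $D/(\zeta D_0)$, whose mean tends to zero. The other rows outside $I$ lie within $2\zeta D_0$ of one another.

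Apply stationarity to $H_A(n(R_1-R_2))$, with $H_A$ as in Appendix C and $A=2\zeta/\epsilon+1$. Apart from unused service, the increment of $n(R_1-R_2)$ is symmetric and equals 1 with probability at least $c$. Unused service changes the function by at most $2A\epsilon$ on average. Thus

$$\mathbb P(|R_1-R_2|\le2\zeta D_0)\le C(\zeta+\epsilon).$$

The expected fraction of these other rows is therefore at most $C\sqrt\zeta+o(1)$. Let $\zeta\downarrow0$.

Finally, let $\rho_i,\tilde\rho_j\ge-1/n$ be the row and column averages of $a-s$. To bound $V(q+a-s)$ from below, add $\rho_i$ to $w_i$ for $i\in I$, and add $\tilde\rho_j$ to $\tilde w_j$ for $j\in J$. This choice is feasible. By the optimality conditions, the increment of $V$ is at least

$$\langle a-s,k\rangle+\frac n2\sum_I\rho_i^2+\frac n2\sum_J\tilde\rho_j^2-\sum_I\rho_i\sum_J\tilde\rho_j.$$

Given $q$, the first term has mean $-n\epsilon(t+t')$. Each square has mean at least $(1-o(1))/n^2$, and the final product has mean at most $\epsilon^2+1/n$. Stationarity gives $\mathbb E(t+t')\ge(1-o(1))D_0$. Since $\operatorname{av}q=m+t+t'-D$, the lemma follows. ∎

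### Appendix F

*Proof of Theorem 8.* Constants here depend on $n$, $d$ and the bound on the arrivals, but not on $\epsilon$. Let $\pi$ be the permutation given by $s$. Let $U$ be the conditional mean of the total unused service in the current slot. Put

$$W=\langle x,s\rangle,\qquad \Delta_{ik}=x_{i\pi(k)}+x_{k\pi(i)}-x_{i\pi(i)}-x_{k\pi(k)},\qquad V=\sum_{i,k}\Delta_{ik}^+.$$

Queue lengths have bounded increments, and flips never reduce the weight. So the first flip shows that the drift of $W$ is at least $cV-C$.

We average over neighboring schedules, in the spirit of [13]. The line sums of $x$ vanish, so $\sum_k\Delta_{ik}=-nx_{i\pi(i)}-W$. This gives

$$W^-\le V,\qquad\langle x^-,s\rangle\le W^++V. \tag{22}$$

**Stability.** For large $A'$, the drift of $\frac12\|q\|^2-A'W$ is at most $-\epsilon\|q\|_1/n+C$. This gives positive recurrence and, by Section II-D applied to a square root, finite moments.

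Each closed class contains a state with $q=0$. Indeed, when $q\ne0$ and all served queues are empty, some flip is improving. That state has a self-loop, so the class is aperiodic.

**Collapse.** Let $N(q)$ be the unique $r\ge0$ with $\operatorname{dist}(q-r\mathbf1,\mathcal K)=2nr$. The function $N$ is Lipschitz and comparable to $\operatorname{dist}(q,\mathcal K)$. For $q\ge0$ it is also comparable to $\|x\|$, because $y+\|x\|_\infty\mathbf1\in\mathcal K$.

Let $g$ be $q-N\mathbf1$ minus its projection onto $\mathcal K$. Implicit differentiation gives

$$\nabla(N^2/2)=\omega g,\qquad\omega=\frac{\|g\|}{2n(2n\|g\|+\langle g,\mathbf1\rangle)}\in\Big[\frac1{6n^2},\frac1{2n^2}\Big].$$

This gradient is Lipschitz, since it is a degree-one homogeneous function of $g$ that is smooth away from zero. We have $g_\perp=x$, and $g_{ij}\le-N$ whenever $q_{ij}=0$. Using (22), the drifts satisfy

$$\begin{aligned}\operatorname{drift}(N^2/2)&\le-cW^+-cNU+CV+C\epsilon N+C,\\ \operatorname{drift}(\|x^-\|^2/2)&\le W^++V-\|x\|_1/(2n)+CNU+C.\end{aligned}$$

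Choose $A$, then $A'$, then $A''$ sufficiently large, and set

$$Z=AN^2+\tfrac12\|x^-\|^2-A'W+A''.$$

Then $Z$ is comparable to $N^2+1$, and its increments are $O(N+1)$. For small $\epsilon$, its drift is at most $-cN+C$.

So $\sqrt Z$ has bounded increments and, by concavity, drift at most $-c$ above a level independent of $\epsilon$. The moment bound of Section II-D gives SSC, and (3) follows. ∎
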